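\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{The Fastest Pattern and the Sharp Threshold in the Online Embedding of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the time needed to select online, from a stream of random marks, a subsequence ordered like a given permutation of length $k$. Comparing the optimality equation with test functions on the square-root scale, we prove the conjecture of Altschuler, Dubroff and Tikhomirov that $(2,1,4,3,\dots)$ is the fastest pattern for every $k$. We identify all minimisers and expand the minimal expected time up to the linear term. With one more test function we answer their question on the sharp threshold: for every pattern and every strategy the embedding time has a sub-Gaussian lower tail on the scale $k^{3/2}$.
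\end{abstract}

\paragraph{1. Introduction}
Fix a permutation $\pi$ of $\{1,\dots,k\}$, the {\it pattern}, and let independent $[0,1]$-uniform marks be inspected one by one. Each mark must be selected or passed over for good before the next is seen. A strategy has to select $k$ marks which, almost surely, stand in the same relative order as $\pi(1),\dots,\pi(k)$. Let $T$ be the time of the last selection and $\beta(\pi)$ the infimum of $\me T$ over strategies. Which pattern is the quickest to obtain, and can a strategy have a fair chance to finish well before $\beta(\pi)$?

For the increasing pattern this is the dual of the selection problem of Samuels and Steele \cite{SS}. Arlotto, Mossel and Steele \cite{AMS} showed that in this case $\beta\sim k^2/2$, and the asymptotics was refined in \cite{Se}. The general problem is due to Altschuler, Dubroff and Tikhomirov \cite{ADT}. They derived the optimality equation and discovered that the leading coefficient depends on the pattern. For $\beta_k^-:=\min_\pi\beta(\pi)$ they proved that $c_-:=\lim\beta_k^-/k^2$ exists and satisfies
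\begin{equation}\label{known}
0.25\leq c_-\leq 0.48867.
\end{equation}
Let $\Alt_k:=(2,1,4,3,\dots)$, where for odd $k$ the last entry is $k$. On numerical evidence they made a conjecture in three parts of increasing difficulty (\cite{ADT}, Section 1.3):
\begin{itemize}
\item[(i)] $\beta(\Alt_k)/k^2$ converges to
$\displaystyle c_{\rm alt}=\min_{0<x<1}\frac{(1+x)(1-\log x)}{8(1-x)}$;
\item[(ii)] $c_-=c_{\rm alt}$;
\item[(iii)] $\beta_k^-=\beta(\Alt_k)$ for every $k$.
\end{itemize}
They also showed that $\prob(T\leq(1-\delta)\beta(\pi))\leq 1-\delta$ for every strategy, and asked whether this probability tends to $0$, uniformly in patterns and strategies, for some $\delta=\delta_k\to0$. To our knowledge both problems have remained open.

In this paper we prove all three parts of the conjecture and replace (\ref{known}) by the expansion
\begin{equation}\label{AE}
\beta_k^-=\frac{h^2}{4}\,k^2+\frac{h^2-1}{6}\,k\log k+c_k k+O(\log^2k),\qquad k\to\infty.
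\end{equation}
Here $h=\cosh(\varphi/2)$, where $\varphi$ is the positive root of $\sinh\varphi=1+\varphi$, and $c_k$ takes two different values according to the parity of $k$. We also answer the question affirmatively, by showing that every strategy satisfies
\begin{equation}\label{tail0}
\prob(T\leq(1-\delta)\beta(\pi))\leq\exp\left(-\delta^2\sqrt{\beta(\pi)}/8\right),\qquad 0<\delta<1.
\end{equation}

The method comes from Gnedin and Seksenbayev \cite{GS}, with a precursor in \cite{BG}. For increasing subsequences they took the square root of the horizon as a size variable, which makes the optimality equation almost translation invariant. They then trapped the solution between test functions made of a linear and a logarithmic term. That $\sqrt\beta$ is nearly additive for general patterns was observed in \cite{ADT}. The new difficulty is that a selection splits the pattern in two, so the alternating pattern has infinitely many competitors, some of them very close. We show that the test function fitted to $\Alt_k$ has a {\it monotone} additivity defect on the competing splits. This leaves only a few elementary numerical comparisons.

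Notation. We write $x_+=\max(x,0)$. Strategies may use randomisation independent of the marks. Terms coming from an empty pattern are omitted.

\paragraph{2. The optimality equation}
For a nonempty pattern $\pi$ let $\pi^-$ and $\pi^+$ be the patterns formed by the entries below and above $\pi(1)$. Iterating this splitting gives the binary search tree of $\pi$, whose leaves are the subpatterns of length one. The only result of \cite{ADT} on which our theorems depend is the recursion (Section 1.1 there): $\beta(\varnothing)=0$ and
\begin{equation}\label{DP}
\beta(\pi)=\min_{0\leq a<b\leq1}\frac{1}{b-a}\left(1+\int_a^b\left(\frac{\beta(\pi^-)}{x}+\frac{\beta(\pi^+)}{1-x}\right)\dd x\right).
\end{equation}

We pass to the size variable $z(\pi):=\sqrt{\beta(\pi)}$. For $u,v\geq0$ put
$$C(x):=\frac{u^2}{x}+\frac{v^2}{1-x},\qquad A(w;u,v):=\int_0^1(w^2-C(x))_+\dd x.$$
The function $C$ is convex with infimum $(u+v)^2$. Hence $A=1$ has a unique root $w>u+v$, which we denote $u\oplus v$. Since the sublevel sets of $C$ are intervals, (\ref{DP}) becomes
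\begin{equation}\label{DPz}
z(\pi)=z(\pi^-)\oplus z(\pi^+),\qquad z(\varnothing)=0.
\end{equation}

The integral is elementary. For $u>0$ and $w>u+v$ set
$$y:=w-u,\qquad q:=y-\frac{v^2}{y},\qquad \chi:=\frac{yq}{2uw},$$
$$P:=\frac{\sqrt{((w-u)^2-v^2)((w+u)^2-v^2)}}{2w}.$$
Solving a quadratic shows that $C(x)<w^2$ between the points $(u/w)e^{\pm\theta}$, where $\cosh\theta=1+\chi$ and $\sinh\theta=P/u$. Therefore
\begin{equation}\label{A}
A(w;u,v)=2wP-2u^2\,{\rm arsinh}(P/u)-2v^2\,{\rm arsinh}(P/v).
\end{equation}
Differentiating under the integral sign gives
\begin{equation}\label{dA}
\partial_wA=4P,\qquad \partial_uA=-4u\theta.
\end{equation}
From now on $w,y,q,\chi,\theta$ refer to $w=u\oplus v$, and $\eta:=w-u-v$. The bound $\eta\leq1$ in the next lemma appears in \cite{ADT}.

\begin{lemma}\label{basic}
The operation $\oplus$ is commutative, continuous and strictly increasing, with
\begin{equation}\label{der}
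\partial_u(u\oplus v)=\frac{\theta}{\sinh\theta},\qquad u>0.
\end{equation}
The excess $\eta$ decreases in each variable, $0<\eta\leq1$, and for $u,v>0$
\begin{equation}\label{eta}
\eta^3\leq\frac{9}{128}\left(\frac1u+\frac1v\right).
\end{equation}
\end{lemma}
\begin{proof}
Symmetry and continuity are clear from the definition, and (\ref{der}) follows from (\ref{dA}). This derivative lies in $(0,1)$, so $\eta$ decreases from its value $1$ at $u=v=0$.

Let $s=u+v$ and $r=uv/s$, so that $s\geq4r$. At the argument $s+t$ in place of $w$,
$$P^2=\frac{t(t+2s)\,[\,t(t+2s)+4rs\,]}{4(t+s)^2}\geq\frac{t(t+2s)r}{s}\geq2rt,$$
because the square bracket is at least $4r(t+s)^2/s$. By (\ref{dA}), $1\geq\int_0^\eta4\sqrt{2rt}\dd t$, which is (\ref{eta}).
\end{proof}

We will estimate (\ref{der}) by means of the classical inequalities of Lazarevi\'c and Cusa--Huygens, $(\cosh\theta)^{1/3}\leq\theta^{-1}\sinh\theta\leq(2+\cosh\theta)/3$. In our notation they give
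\begin{equation}\label{hyp}
1+\frac\chi3-\frac{\chi^2}{9}\leq(1+\chi)^{1/3}\leq\frac{\sinh\theta}{\theta}\leq1+\frac\chi3.
\end{equation}

\paragraph{3. The alternating pattern and the leading asymptotics}
Let $z_k:=z(\Alt_k)$. For $k\geq2$ the first entry splits $\Alt_k$ into a leaf and $\Alt_{k-2}$, hence
$$z_0=0,\qquad z_1=1,\qquad z_{k+2}=f(z_k),\quad\text{where } f(u):=u\oplus1.$$
Since $f$ is increasing and $z_0<z_1<z_2$, the sequence $z_k$ is increasing.

By Lemma \ref{basic}, $f(u)-u$ decreases to a limit $h\geq1$. For $v=1$ and argument $u+t$ we have $P\to\sqrt{t^2-1}$ as $u\to\infty$, uniformly for bounded $t\geq1$. Thus (\ref{dA}) yields
$$4\int_1^h\sqrt{t^2-1}\dd t=1,$$
that is, $h=\cosh(\varphi/2)$ with $\sinh\varphi=1+\varphi$. We set
$$\alpha:=\frac h2,\qquad\kappa:=\frac16\left(h-\frac1h\right).$$
It follows that
\begin{equation}\label{lead}
z_k\geq\alpha k\quad\text{for all }k,\qquad z_k/k\to\alpha.
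\end{equation}

With $x=e^{-t}$ the function in part (i) of the conjecture becomes $(1+t)\coth(t/2)/8$, whose derivative has the sign of $\sinh t-1-t$. Its minimum is therefore $\cosh^2(\varphi/2)/4=\alpha^2$. This proves part (i).

The further argument uses the constants
$$h=1.39760,\qquad\alpha=0.69880,\qquad\kappa=0.11368$$
and the ten values below, all with error less than $10^{-5}$:
\begin{equation}\label{table}
\begin{array}{lcl}
z_2=1.77375,&\qquad&z_2\oplus z_2=3.97208,\\
z_3=2.50750,&&z_2\oplus z_3=4.68459,\\
z_4=3.24274,&&z_3\oplus z_3=5.39492,\\
z_5=3.95873,&&z_2\oplus z_5=6.11410,\\
z_6=4.68329,&&z_4\oplus z_5=7.54023.
\end{array}
\end{equation}
Each entry is a root of $A=1$ and can be confirmed by evaluating the monotone function (\ref{A}) on either side of it. By (\ref{der}), errors in the arguments are not amplified.

\paragraph{4. Test functions}
We compare the recursion with the functions
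$$\Psi_c(x):=x-\kappa\log(x-c),$$
for $c=0$ and $c=0.14$. Both are increasing for $x\geq1$. We abbreviate $\Psi:=\Psi_{0.14}$ and note that $0.14+\kappa>1/4$.

For $u\geq1$ put
$$K_c:=\left(1-\frac cw\right)\left(1-\frac{c+\kappa}{u}\right),\qquad\text{so that}\qquad
\frac{\Psi_c'(w)}{\Psi_c'(u)}=1+\frac{\kappa y}{uwK_c}.$$
By (\ref{der}), the derivative of $\Psi_c(u\oplus v)-\Psi_c(u)$ in $u$ has the sign of $\Psi_c'(w)/\Psi_c'(u)-\theta^{-1}\sinh\theta$. Since $\chi/3=yq/(6uw)$, the bounds (\ref{hyp}) give two criteria:
\begin{eqnarray}
qK_c\leq6\kappa&\Longrightarrow&\partial_u[\Psi_c(u\oplus v)-\Psi_c(u)]\geq0,\label{up}\\
q(1-\chi/3)K_c\geq6\kappa&\Longrightarrow&\partial_u[\Psi_c(u\oplus v)-\Psi_c(u)]\leq0.\label{down}
\end{eqnarray}
For $v=1$ and $u\to\infty$ both left-hand sides tend to $h-1/h$, which explains the choice of $\kappa$. The two values of $c$ approach this match from opposite sides.

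\begin{lemma}\label{leaf}
On $[z_2,\infty)$ the function $\Psi(f(u))-\Psi(u)$ is nondecreasing and the function $\Psi_0(f(u))-\Psi_0(u)$ is nonincreasing. Both tend to $h$.
\end{lemma}
\begin{proof}
The limits are immediate. Here $v=1$, and $y=y(u)$ is decreasing with $h\leq y\leq z_4-z_2<1.47$. Also $w\geq z_4>3.24$. From $q-6\kappa=(y-h)(1+1/(hy))$ we get
\begin{equation}\label{qy}
1.48\,(y-h)\leq q-6\kappa\leq1.512\,(y-h).
\end{equation}

Take first $c=0.14$. By (\ref{der}) and (\ref{hyp}), $-y'\leq\chi/3$. The ratio $(y^2-1)/(t+y)$ increases with $y$, and $y(t)\leq y(u)$ for $t\geq u$. Hence, with $y=y(u)$,
$$y-h\leq\int_u^\infty\frac{y^2-1}{6t(t+y)}\dd t=\frac q6\log\frac wu\leq\frac{qy}{12}\left(\frac1u+\frac1w\right).$$
Inserting this in (\ref{qy}) gives $6\kappa\geq q\,(1-0.186/u-0.186/w)$. On the other hand,
$$K_c\leq1-\frac{0.25}{u}-\frac{0.14}{w}+\frac{0.035}{uw}\leq1-\frac{0.186}{u}-\frac{0.186}{w},$$
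where the last step amounts to $0.046u+0.035\leq0.064w$ and holds since $w>u+1$. So (\ref{up}) applies.

Now take $c=0$. We have $\chi=(y^2-1)/(2uw)\leq0.18/u\leq0.102$. By (\ref{der}) and (\ref{hyp}),
$$-y'\geq1-(1+\chi)^{-1/3}\geq\frac\chi3\left(1-\frac{2\chi}{3}\right)\geq\frac{0.93\,(h^2-1)}{6u(u+1.47)}\geq\frac{0.147}{(u+0.74)^2}.$$
Integrating, $y-h\geq0.147/(u+0.74)\geq0.1/u$. Then (\ref{qy}) gives $q\geq6\kappa(1+0.21/u)$, and
$$\frac{q(1-\chi/3)K_0}{6\kappa}\geq\left(1+\frac{0.21}{u}\right)\left(1-\frac{0.06}{u}\right)\left(1-\frac{0.114}{u}\right)\geq1$$
for $u\geq z_2$. So (\ref{down}) applies.
\end{proof}

\paragraph{5. Asymptotics}
For $k\geq2$ define the remainders
$$a_k:=\Psi(z_k)-\alpha k,\qquad b_k:=\Psi_0(z_k)-\alpha k.$$
The difference $a_k-b_k=\kappa\log(z_k/(z_k-0.14))$ is positive, decreasing and $O(1/k)$. Since $2\alpha=h$, Lemma \ref{leaf} yields the sandwich
\begin{equation}\label{sand}
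b_k\leq b_{k+2}<a_{k+2}\leq a_k.
\end{equation}
From (\ref{table}), with error less than $10^{-4}$,
\begin{equation}\label{ab}
\begin{array}{llll}
a_2=0.3204,&a_3=0.3131,&a_5=0.3124,&a_6=0.3184,\\
b_4=0.3138,&b_5=0.3083,&b_6=0.3150.&
\end{array}
\end{equation}

The second assertion of Lemma \ref{leaf} also says that $b_{k+2}-b_k$ is nonincreasing in $k$. Equivalently, $b_{k+1}-b_k$ is nonincreasing along each parity class. Consequently
\begin{equation}\label{step}
a_{k+1}-a_k\leq b_{k+1}-b_k\leq\max(b_5-b_4,\ b_6-b_5)<0.0069,\qquad k\geq4.
\end{equation}

By (\ref{sand}), $b_k$ converges at rate $O(1/k)$ along the even and along the odd integers. The two limits lie in the disjoint intervals $[b_6,a_6]$ and $[b_5,a_5]$. Write $\rho_k$ for the limit corresponding to the parity of $k$. Inverting $z_k-\kappa\log z_k=\alpha k+\rho_k+O(1/k)$ we obtain
\begin{equation}\label{zexp}
z_k=\alpha k+\kappa\log(\alpha k)+\rho_k+O(k^{-1}\log k).
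\end{equation}
Squaring shows that $\beta(\Alt_k)$ has the expansion (\ref{AE}), with $c_k=h(\rho_k+\kappa\log\alpha)$.

\vskip0.2cm
\noindent
{\bf Remark} In the Poisson problem of \cite{GS} the bounded remainder converges, which is proved there by a coupling. Here the recursion proceeds in steps of two, and the two parity classes retain different remainders.

\paragraph{6. The competing splits}
To compare $\Alt_k$ with other patterns we apply the same test function $\Psi$ to splits in which neither part is a leaf. Define the additivity defect
$$D(u,v):=\Psi(u\oplus v)-\Psi(u)-\Psi(v).$$

\begin{lemma}\label{defect}
The function $D$ is nondecreasing in each variable on $[z_2,\infty)^2$.
\end{lemma}
\begin{proof}
By symmetry it is enough to verify the hypothesis of (\ref{up}) for $c=0.14$. Let $\xi=1/u$ and $\zeta=1/v$; both are at most $0.565$. Since $y=v+\eta$, we have $q=F(\eta)$, where
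$$F(t):=t\,\frac{2+\zeta t}{1+\zeta t}.$$
The function $F$ is increasing, $F(t)/t$ is decreasing, and $K_c\leq1-\xi/4$. Hence $qK_c\leq F(\eta(1-\xi/4))$.

Apply the inequality of arithmetic and geometric means to $3(\xi+\zeta)/4$ and three copies of $1-\xi/4$. Together with (\ref{eta}) this gives
$$\eta^3(1-\xi/4)^3\leq\frac9{128}\cdot\frac{27}{64}\,(1+\zeta/4)^4\leq m^3,\qquad m:=0.31\,(1+\zeta/4)^{4/3}.$$
So $qK_c\leq F(m)$, which depends on $\zeta$ alone. For $0\leq\zeta\leq0.565$ we have $m\leq0.37$ and $0.29\leq m'/m\leq1/3$, whence $(\zeta m)'\leq0.44$. The logarithmic derivative of $F(m)$ in $\zeta$ is therefore
$$\frac{m'}{m}-\frac{(\zeta m)'}{(1+\zeta m)(2+\zeta m)}\geq0.29-0.22>0.$$
The maximum is attained at $\zeta=0.565$, where $F(m)<0.676$. This is less than $6\kappa>0.682$.
\end{proof}

Splits with an empty part need a separate estimate.

\begin{lemma}\label{empty}
For $u\geq1$,
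\begin{equation}\label{g}
u\oplus0\geq u+\frac1{\sqrt2}+\frac1{12u+4}.
\end{equation}
For $u\geq z_4$ we have $\Psi(u\oplus0)-\Psi(u)>0.706$.
\end{lemma}
\begin{proof}
For $v=0$ and $x=y/u$ the equation $A=1$ reads
$$u^2\left(x^2+2x-2\log(1+x)\right)=1.$$
We use $\log(1+x)\geq3x(2+x)/(6+6x+x^2)$. This holds for $x\geq0$, because the difference of the two sides vanishes at $0$ and has derivative $x^4(1+x)^{-1}(6+6x+x^2)^{-2}$. It gives
$$2y^2-1\geq\frac{x(4+x)}{12+8x+x^2}\geq\frac{4x}{12+5x}=\frac{4y}{12u+5y}.$$
Thus $y>1/\sqrt2$ and $y-1/\sqrt2\geq(2y^2-1)/(4y)\geq1/(12u+5y)$. For $u\geq1$ we have $y\leq z_2-1<0.8$, which proves (\ref{g}).

Let $u\geq z_4$ and $y_0=1/\sqrt2+1/(12u+4)$. Then $0.707<y_0<0.731$, so that
$$\kappa y_0<1/12,\qquad(u-0.14)(u-0.14+y_0)\geq(u+0.19)^2.$$
Using $\log(1+x)\leq x/\sqrt{1+x}$ we obtain
$$\Psi(u+y_0)-\Psi(u)\geq y_0-\frac{\kappa y_0}{u+0.19}\geq\frac1{\sqrt2}-\frac1{12}\left(\frac1{u+0.19}-\frac1{u+1/3}\right).$$
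The subtracted term is less than $0.001$ for $u\geq3.24$. The claim now follows from (\ref{g}) and the monotonicity of $\Psi$.
\end{proof}

\paragraph{7. The fastest pattern}
We can now show that the sequence $z_k$ solves the optimality equation minimised over all splits.

\begin{thm}\label{split}
For all $i,j\geq0$,
$$z_i\oplus z_j\geq z_{i+j+1},$$
with equality if and only if $i=j=0$ or one of $i,j$ equals $1$.
\end{thm}
\begin{proof}
In the listed cases equality holds by the definition of $z_k$. In the remaining cases we may assume $i\geq j$, $i\geq2$ and $j\neq1$. Put $n=i+j+1$.

Let first $j=0$. By (\ref{g}), $z_2\oplus0>2.52>z_3$ and $z_3\oplus0>3.2439>z_4$. For $i\geq4$, Lemma \ref{empty} and (\ref{step}) give
$$\Psi(z_i\oplus0)-\Psi(z_i)>0.706>\alpha+0.0069>\Psi(z_{i+1})-\Psi(z_i).$$

Let now $j\geq2$. The inequalities $z_2\oplus z_2>z_5$ and $z_3\oplus z_2>z_6$ are seen in (\ref{table}). For the other pairs write $D_{ij}:=D(z_i,z_j)$. Then
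$$\Psi(z_i\oplus z_j)-\Psi(z_n)=M-\alpha,\qquad M:=D_{ij}+a_i+a_j-a_n,$$
and we need to show that $M>\alpha$. From (\ref{table}), with error less than $10^{-4}$,
$$D_{23}=0.3850,\quad D_{25}=0.3865,\quad D_{33}=0.3873,\quad D_{45}=0.3923.$$
We bound $D_{ij}$ by Lemma \ref{defect} and the remainders by (\ref{sand}), (\ref{ab}) and (\ref{step}). There are four cases.
\begin{itemize}
\item[(a)] Both $i,j$ are even and $i\geq4$. Then $a_i,a_j\geq b_4$, and $n$ is odd, so $a_n\leq a_5$. Hence $M\geq D_{23}+2b_4-a_5\approx0.7002$.
\item[(b)] $j=2$ and $i\geq5$ is odd. Then $a_n\leq a_{i+1}<a_i+0.0069$. Hence $M\geq D_{25}+a_2-0.0069\approx0.7000$.
\item[(c)] $j=3$. Then $a_n\leq a_i$. Hence $M\geq D_{33}+a_3\approx0.7004$.
\item[(d)] $j\geq4$ and one of the indices is odd. That index is at least $5$, and $n$ has the parity of the other index. Hence $M\geq D_{45}+b_5\approx0.7006$.
\end{itemize}
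Each of the four numbers has error less than $4\cdot10^{-4}$, and each exceeds $\alpha$ by more than $10^{-3}$.
\end{proof}

Let $\pi$ have length $k$, and let $\pi^-,\pi^+$ have lengths $i,j$. By induction on $k$, using (\ref{DPz}) and Theorem \ref{split},
$$z(\pi)=z(\pi^-)\oplus z(\pi^+)\geq z_i\oplus z_j\geq z_k.$$
This proves part (iii) of the conjecture, and with (\ref{lead}) also part (ii). Since $\oplus$ is strictly increasing, equality holds exactly when $\pi^-$ and $\pi^+$ are minimisers and either $k=1$ or one of them is a leaf.

\paragraph{8. The lower tail}
We turn to an arbitrary pattern $\pi$ and an arbitrary strategy. At any time the selected marks cut $[0,1]$ into intervals. Every entry of $\pi$ not yet embedded must go to one particular interval $I$, and the entries assigned to $I$ form a pattern $\pi_I$. The next entry to be embedded is the first entry of one of these patterns, known in advance. Almost surely a selected mark lies in the corresponding interval, and it splits that pattern into $\pi_I^-$ and $\pi_I^+$.

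The argument of \cite{ADT} uses the potential $\sum_I\beta(\pi_I)/|I|$. Its downward jumps can be large when a strategy makes some interval very short. We remove this effect by lengthening every interval in proportion to the size variable. For $\varepsilon>0$ take the test function
$$V:=\sum_I\frac{z(\pi_I)^2}{|I|+\varepsilon z(\pi_I)},$$
and let $V_n$ be its value after $n$ marks have been inspected. With $z=z(\pi)$ we have $V_0=z^2/(1+\varepsilon z)$, and $V_n=0$ for $n\geq T$.

Consider a pattern of size $w=u\oplus v$ in an interval of length $\ell$. Selecting a mark at distance $t$ from the left end decreases $V$ by
$$\Delta(t)=\frac{w^2}{\ell+\varepsilon w}-\frac{u^2}{t+\varepsilon u}-\frac{v^2}{\ell-t+\varepsilon v}.$$

\begin{lemma}\label{expo}
For all $u,v\geq0$ and $\ell,\varepsilon>0$,
$$\int_0^\ell\left(e^{\varepsilon\Delta(t)/2}-1\right)_+\dd t\leq\frac\varepsilon2.$$
\end{lemma}
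\begin{proof}
Put
$$s=u+v,\qquad L=\ell+\varepsilon w,\qquad L'=\ell+\varepsilon s=L-\varepsilon\eta,\qquad\gamma=\varepsilon w/L\in(0,1).$$
With $x=(t+\varepsilon u)/L'$ we have $\Delta=w^2/L-C(x)/L'$. Since $C\geq s^2$, $L'\leq L$ and $w^2-s^2\leq2w\eta\leq2w$, the jump is bounded:
\begin{equation}\label{jump}
\frac{\varepsilon\Delta}{2}\leq\frac{\varepsilon(w^2-s^2)}{2L}\leq\gamma.
\end{equation}

Next, $w^2L'/L=w^2-\gamma w\eta$. The function $g\mapsto\int_0^1(g-C(x))_+\dd x$ is convex, vanishes for $g\leq s^2$ and equals $1$ at $g=w^2$. Changing the variable from $t$ to $x$ we get
\begin{equation}\label{gain}
\int_0^\ell\Delta_+\dd t\leq\int_0^1(w^2-\gamma w\eta-C(x))_+\dd x\leq\left(1-\frac{\gamma w\eta}{w^2-s^2}\right)_+\leq1-\frac\gamma2.
\end{equation}

By (\ref{jump}) and the convexity of the exponential, the integrand in the lemma is at most $(\varepsilon\Delta_+/2)(e^\gamma-1)/\gamma$. It remains to apply (\ref{gain}) and the inequality $(1-\gamma/2)(e^\gamma-1)\leq\gamma$, which is $\tanh(\gamma/2)\leq\gamma/2$ in another form.
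\end{proof}

Rejecting a mark leaves $V$ unchanged. Hence, whatever the strategy does, the conditional expectation of $\exp(\varepsilon(V_n-V_{n+1})/2)$ given the past is at most $1+\varepsilon/2\leq e^{\varepsilon/2}$. Iterating and applying Markov's inequality, for every real $t>0$,
$$\prob(T\leq t)\leq\exp\left(-\frac\varepsilon2\,(V_0-t)\right).$$
For $t<z^2$ choose $\varepsilon=t^{-1/2}-z^{-1}$. Then $V_0=z\sqrt t$, and we arrive at
\begin{equation}\label{tail}
\prob(T\leq t)\leq\exp\left(-\frac{(z-\sqrt t)^2}{2z}\right).
\end{equation}
For $t=(1-\delta)z^2$ we have $z-\sqrt t\geq\delta z/2$, which gives (\ref{tail0}).

\vskip0.2cm
\noindent
{\bf Remark} On the scale $\beta^{3/4}$, where $\beta=\beta(\pi)$, the bound reads $\prob(T\leq\beta-x\beta^{3/4})\leq e^{-x^2/8}$ for $x>0$. This is the true scale of fluctuations for every pattern. Indeed, the optimal strategy of \cite{ADT} selects the first mark falling in a window determined by the earlier selections. Given the selected marks, its waiting times are independent and geometric, with some parameters $p_1,\dots,p_k$. By the Cauchy--Schwarz inequality and $\sqrt\beta\geq\alpha k$,
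$${\rm Var}(T)\geq\me\sum_{i=1}^k(p_i^{-2}-p_i^{-1})\geq\frac{\beta^2}{k}-\beta\geq\alpha\beta^{3/2}-\beta.$$
An upper bound of the same order $\beta^{3/2}$ is proved in \cite{ADT}.

\paragraph{9. Summary}
The results are collected below in terms of the embedding time.

\begin{thm}\label{final}
Let $\sinh\varphi=1+\varphi$, $\varphi>0$, and $h=\cosh(\varphi/2)$.
\begin{enumerate}
\item[\rm(a)] For every $k$ and every pattern $\pi$ of length $k$,
$$\beta(\pi)\geq\beta(\Alt_k)\geq h^2k^2/4.$$
The first inequality is an equality if and only if, in the binary search tree of $\pi$, every vertex which is not a leaf has a leaf among its children.

\item[\rm(b)] As $k\to\infty$,
$$\beta_k^-=\frac{h^2}{4}\,k^2+\frac{h^2-1}{6}\,k\log k+c_kk+O(\log^2k),$$
where $c_k$ depends only on the parity of $k$ and is strictly larger for even $k$. In particular,
$$c_-=\min_{0<x<1}\frac{(1+x)(1-\log x)}{8(1-x)}=\frac{h^2}{4}=0.4883\ldots$$

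\item[\rm(c)] For every pattern $\pi$ of length $k$, every strategy and $0<\delta<1$,
$$\prob(T\leq(1-\delta)\beta(\pi))\leq\exp\left(-\delta^2\sqrt{\beta(\pi)}/8\right)\leq\exp(-h\delta^2k/16).$$
\end{enumerate}
\end{thm}

For their optimal strategy, Altschuler, Dubroff and Tikhomirov proved that $\prob(|T-\beta|>x\beta^{3/4})\leq Cx^{-2}$ for $x\geq1$, with an absolute constant $C$. Combined with part (c), this shows that $\beta(\pi)$ is a sharp threshold, uniformly over patterns. Whenever $\delta_k\sqrt k\to\infty$, the optimal strategy finishes by time $(1+\delta_k)\beta(\pi)$ with probability tending to one, while for every strategy the probability of finishing by time $(1-\delta_k)\beta(\pi)$ tends to zero.

\end{document}
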